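# Crystalline Chains and Bose-Fermi Duality of Microwave-Shielded Molecules at Arbitrary Particle Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the strong-coupling limit of the three-dimensional (3D) problem of $N$ polar molecules shielded by a linearly polarized microwave field, in the pair-potential model of Shi, Wang and Cui. For both statistics, we prove that the energy per molecule approaches that of an explicit chain, uniformly in $N$. The hexatomic binding energy tends to 2.816 times the tetratomic one. A macroscopic system develops local crystalline order, with a binding energy per molecule of 2.838 times the tetratomic one and a bond 25% shorter. For each $N$, Bose-Fermi duality is exponentially accurate but not exact: the splitting lies between $e^{-Cg^{2/3}}$ and $e^{-cg^{2/3}}$, where $g$ is the dimensionless coupling. The proofs assume no dimensional reduction.

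---

Microwave shielding [1] has brought polar molecules to quantum degeneracy [2] and allowed their association into field-linked tetratomic states [3]. The dressed interaction [4] is strong and anisotropic, and quantum Monte Carlo simulations predict that it can bind molecules into monolayer crystals [5]. It is therefore natural to ask what a field-linked bound state becomes as more molecules are added.

For linear polarization, Shi, Wang and Cui [6] addressed this question with effective one-dimensional (1D) models for two and three molecules. They identified a repulsive core produced by angular zero-point motion. They found numerically that the hexatomic binding exceeds twice the tetratomic one, and that bosons and fermions have nearly equal energies. They also conjectured that large ensembles form crystalline chains. Their later work [7] adds higher-order fluctuations and treats small ellipticities, again for at most three molecules. The chain conjecture is not obvious: for a related potential, strings that are stable classically melt in quantum simulations [8]. Moreover, the potential of Ref. [6] is unbounded below, its dipolar tail is not absolutely integrable, and in 3D molecules can exchange places by passing around each other. To our knowledge, no controlled $N$-body result is available for it.

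In this work, we derive the chain from the full 3D Hamiltonian. We obtain its energy and spacing for every $N$, including the thermodynamic limit, and determine the accuracy of Bose-Fermi duality. The main tool is an operator inequality that captures the collective zero-point energy with constants independent of $N$. Complete proofs are in the Supplementary Materials.

Write $\mathbf r=(\boldsymbol\rho,y)$, with $y$ along the polarization, and set $n=y/r$ and $u=n^2(1-n^2)$. The potential of Ref. [6] is then

$$V(\mathbf r)=\frac{2C_3(1-3n^2)}{r^3}+\frac{4C_6\,u}{r^6}.$$

We use $l_0=\sqrt{\hbar^2C_6/m}/C_3$ and $\hbar^2/(ml_0^2)$ as units of length and energy. The Hamiltonian becomes

$$H=T+gD+4g^2S, \tag{1}$$

$$T=-\tfrac12\sum_i\nabla_i^2,\qquad D=\sum_{i<j}\frac{2(1-3n_{ij}^2)}{r_{ij}^3},\qquad S=\sum_{i<j}\frac{u_{ij}}{r_{ij}^6}.$$

The only parameter is $g=mC_3/(\hbar^2l_0)$. In the notation of Ref. [6], $g=l_d/[3\sqrt2(1+\delta_r^2)^{5/4}l_\Omega]$, and their NaK example has $g\approx32$. Let $E_N^B\le E_N^F$ be the lowest energies of bosons and spinless fermions.

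For molecules on a line at $y_1<\dots<y_N$, put $y_{ij}=y_j-y_i$ and define

$$F_N(y)=2\sqrt2\,\mathrm{Tr}\sqrt{L}-4\sum_{i<j}y_{ij}^{-3},\qquad f_N=\min F_N. \tag{2}$$

Here $L$ is the matrix of the quadratic form $\sum_{i<j}y_{ij}^{-8}(x_i-x_j)^2$, and $f_1=0$. The first term of $gF_N$ is the zero-point energy of the transverse phonons. For $N=2,3$, $gF_N$ is the large-$g$ form of the potentials in Ref. [6]. In particular, $F_2=4(y^{-4}-y^{-3})$ has its minimum $f_2=-27/64$ at $r_m=4/3$.

**Result 1 (energy).** *There are constants $C$ and $g_0$, independent of $N$, such that $E_N^B\ge-C(g+g^{-1})N$ for all $g>0$, and*

$$gf_N-CNg^{9/10}\le E_N^B\le E_N^F\le gf_N+CNg^{1/2} \tag{3}$$

*for $g\ge g_0$. At fixed $N$, with $F_N''$ the Hessian at the minimum,*

$$E_N^{B,F}=gf_N+\tfrac12\sqrt g\;\mathrm{Tr}\sqrt{F_N''}+O(g^{1/3}). \tag{4}$$

Thus the system is thermodynamically stable at every coupling, although it collapses classically. Equation (3) also excludes any sheet, bundle or bulk phase that would improve on the chain at leading order, however large $N$ is.

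To describe the long chain, define

$$I=\int_0^{2\pi}\frac{dq}{2\pi}\Big[\sum_{k\ge1}\frac{1-\cos kq}{k^8}\Big]^{1/2},\qquad \beta=\frac{4I}{3\zeta(3)},\qquad e_\infty=-\frac{\zeta(3)}{\beta^3}. \tag{5}$$

Their values are $I\approx0.9028$, $\beta\approx1.001$ and $e_\infty\approx-1.197$.

**Result 2 (crystallization).** *Up to translation, $F_N$ has exactly one stationary point, which is its global minimum. One has $f_N<(N-1)f_2$ for $N\ge3$, and*

$$(N-1)e_\infty\le f_N\le Ne_\infty+7. \tag{6}$$

*For $0<\epsilon\le1$, call molecule $i$ a defect if no molecule lies within distance $\epsilon$ of $\mathbf r_i+\beta\hat{\mathbf y}$. For $g\ge g_0$, every normalized 3D state with $\langle H\rangle\le gf_N+Ng^{9/10}$ satisfies*

$$\frac{\langle\text{number of defects}\rangle}{N}\le\frac{C}{\epsilon^2}\Big(g^{-1/10}+\frac1N\Big). \tag{7}$$

By Eq. (3), the energy condition includes the ground states of both statistics. The limiting binding ratios are

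$$\lim_{g\to\infty}\frac{E_3}{E_2}=\frac{(17/8)^4}{\big(\sqrt{3/2}+\sqrt{129}/16\big)^3}\approx2.816, \tag{8}$$

$$\lim_{g\to\infty}\lim_{N\to\infty}\frac{E_N}{NE_2}=\frac{\zeta(3)^4}{I^3}\approx2.838. \tag{9}$$

The two limits in Eq. (9) commute. The bond length is $0.910\,r_m$ for three molecules and $0.751\,r_m$ in the long chain.

Ref. [6] pictured the chain as linked tetratomic states with spacing $r_m$. Its estimate gives $1+4[\zeta(3)-1]\approx1.81$ in place of Eq. (9). The true binding is 57% larger. Collective zero-point motion costs less than that of independent bonds, and distant neighbors compress the chain.

We next compare the two statistics. Let $J=\prod_{i<j}\mathrm{sgn}(y_j-y_i)$ be the Girardeau factor [9].

**Result 3 (duality).** *Fix $N\ge2$ and remove the center of mass. For large $g$, both statistics have nondegenerate bound ground states $\Psi_B$ and $\Psi_F$, which concentrate on the minimizer of $F_N$. With positive constants $c_N,C_N$ and a suitable choice of phase,*

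$$e^{-C_Ng^{2/3}}\le E_N^F-E_N^B\le e^{-c_Ng^{2/3}},\qquad \|\Psi_F-J\Psi_B\|\le e^{-c_Ng^{2/3}}. \tag{10}$$

All position distributions therefore agree to exponential accuracy. The exponent has a simple interpretation. Stretching a bond to length $R$ costs an action of order $\sqrt g\,R$, and turning it through the angular barrier costs $g/R^2$. The sum is smallest at $R\sim g^{1/6}$, where it is of order $g^{2/3}$. The splitting thus comes from a 3D path that a 1D model does not contain.

These results have limits. We have not computed $g_0$, and we do not expect the exponent $9/10$ to be optimal. Equation (7) establishes chain segments whose mean length diverges with $g$ and $N$; it does not establish long-range order at fixed $g$. Finally, the results concern the Hamiltonian (1) at linear polarization. That potential is extrapolated from smaller ellipticities [6], its binding energy is comparable to the microwave coupling once $g$ is a few tens, and real shielded interactions have nonadditive corrections [10]. Quantitative predictions for experiments will need these effects.

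---

# Supplementary Materials

Operator inequalities are understood as quadratic forms on smooth, compactly supported functions that vanish near collisions. They extend by closure, and $H$ is the Friedrichs extension. The positive constants $c,C$ may change from line to line. In Secs. I–III they are independent of $N$ and $g$.

## I. Operator bounds in three dimensions

### A. Notation and elementary estimates

Label pairs by $e=(i,j)$ with $i<j$. Let $d_i$ be the distance from molecule $i$ to its nearest neighbor. For an arbitrary 3D configuration set

$$w_e=\frac{1+n_e^2}{2r_e^4}.$$

Let $M$ be the pair-by-molecule matrix with $M_{ei}=w_e$, $M_{ej}=-w_e$ and all other entries zero. Define

$$L=M^TM,\qquad Z=2\sqrt2\,\mathrm{Tr}\sqrt L .$$

On a line along $y$, this $L$ is the matrix in Eq. (2).

Since the square root is operator monotone, $Z$ increases with each weight. Since $\mathrm{Tr}\sqrt L$ is the trace norm of $M$,

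$$Z\ge2\sqrt2\,\mathrm{Tr}(O^TM)\quad\text{whenever }\|O\|\le1. \tag{S1}$$

Put $a_i=\sqrt{L_{ii}}\ge d_i^{-4}/2$. Because $L\le2\,\mathrm{diag}L$, we may take $O=M(2\,\mathrm{diag}L)^{-1/2}$. This gives

$$Z\ge2\sum_ia_i\ge\sum_id_i^{-4}. \tag{S2}$$

Assign each pair to a member with the smaller value of $d$. The partners assigned to $i$ lie at least $d_i$ from $i$ and from each other. At most $C(r/d_i)^3$ of them are within distance $r$. Hence, for $p>3$,

$$\sum_{e\text{ assigned to }i}r_e^{-p}\le C_p\,d_i^{-p},\qquad\text{and in particular}\qquad \sum_er_e^{-4}\le CZ. \tag{S3}$$

### B. Collective zero-point energy

Zero-point motion can close off a classically open channel, as in Simon's $x^2y^2$ model [11]. The many-body statement we need is that, for all $\lambda,\mu>0$,

$$T+4\lambda^2S\ \ge\ \lambda\Big[Z-2\sqrt2\,\mu N-C\mu^{-1/4}\sqrt{SZ}\Big]. \tag{S4}$$

For real vector fields $\mathbf A_i$, expanding $\int|\nabla_i\psi+2\mathbf A_i\psi|^2\ge0$ gives

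$$T\ge\sum_i\big(\nabla_i\cdot\mathbf A_i-2|\mathbf A_i|^2\big).$$

Define $\mathbf v(\mathbf r)=\nabla u/(2r^2)$. Using $|\nabla n|=\sqrt{1-n^2}/r$ and $r^2\nabla^2u=2-18n^2+20n^4$, one finds

$$|\mathbf v|^2\le\frac u{r^6},\qquad \nabla\cdot\mathbf v=2w-\frac{10u}{r^4},\qquad|\nabla\ln w|\le\frac5r .$$

With $\mathbf v_e=\mathbf v(\mathbf r_i-\mathbf r_j)$, choose

$$\mathbf A_i=\sqrt2\lambda\sum_eO_{ei}\mathbf v_e,\qquad O=M(L+\mu^2)^{-1/2}.$$

Since $\|O\|\le1$, we have $2\sum_i|\mathbf A_i|^2\le4\lambda^2S$. The divergence is

$$\frac{\sum_i\nabla_i\cdot\mathbf A_i}{\sqrt2\lambda}=2\,\mathrm{Tr}\frac{L}{\sqrt{L+\mu^2}}-10\sum_e(O_{ei}-O_{ej})\frac{u_e}{r_e^4}+\sum_{e,i}\mathbf v_e\cdot\nabla_iO_{ei}. \tag{S5}$$

The first term is at least $2\,\mathrm{Tr}\sqrt L-2\mu N$. It remains to bound the other two.

For any pair-by-molecule matrix $X$, define

$$\|X\|_*^2=\sum_er_e^{-2}\big(|X_{ei}|+|X_{ej}|\big)^2\le C\sum_i a_i^{1/2}(X^TX)_{ii}.$$

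The inequality uses $r_e^{-2}\le d_i^{-2}\le\sqrt{2a_i}$. Now

$$(O^TO)_{ii}\le\min(1,a_i^2/\mu^2)\le(a_i/\mu)^{1/2},$$

so Eq. (S2) gives $\|O\|_*\le C\mu^{-1/4}\sqrt Z$. By Cauchy–Schwarz and $\sqrt u\le1/2$, the second term of Eq. (S5) has modulus at most $5\sqrt S\,\|O\|_*$.

For the third term, write

$$O=\frac2\pi\int_0^\infty MG\,dt,\qquad G=(L+\sigma^2)^{-1},\qquad\sigma^2=\mu^2+t^2.$$

Any coordinate derivative satisfies $\partial M=\Gamma M$, with $\Gamma=\mathrm{diag}(\partial\ln w_e)$. Therefore

$$\partial(MG)=Q\,\Gamma MG,\qquad Q=1-2MGM^T,\qquad\|Q\|\le1.$$

The symmetric matrix $Q$ is the same for every derivative, so it can be moved onto $\mathbf v$ before summing:

$$\Big|\sum_{e,i}\mathbf v_e\cdot\nabla_i(MG)_{ei}\Big|=\Big|\sum_e(Q\mathbf v)_e\cdot\sum_{i\in e}(\nabla_i\ln w_e)(MG)_{ei}\Big|\le5\sqrt S\,\|MG\|_* .$$

This step is what avoids a loss in $N$. Finally,

$$(GLG)_{ii}\le\min(\sigma^{-2},a_i^2\sigma^{-4})\le a_i^{1/2}\sigma^{-5/2},$$

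so $\|MG\|_*\le C\sigma^{-5/4}\sqrt Z$. Integrating over $t$ gives $C\mu^{-1/4}\sqrt{SZ}$ and proves Eq. (S4).

### C. Dipolar tail and stability

We use Onsager's smearing argument [12]. Let $\nu$ be the convolution of two normalized uniform balls of radius $R/2$. It is radial, supported in $r\le R$, bounded by $CR^{-3}$, and has $\hat\nu\ge0$. Let $q(r)\in[0,1]$ be its weight inside radius $r$.

The dipolar pair term is $-2\partial_y^2r^{-1}$. Its smeared version $-2\partial_y^2(\nu*r^{-1})$ has Fourier transform $8\pi\hat\nu\,k_y^2/k^2\ge0$ and equals $CR^{-3}$ at the origin. Its sum over pairs is therefore at least $-CNR^{-3}$.

By Newton's theorem, the difference between the two potentials is

$$(1-q)\frac{2(1-3n^2)}{r^3}-8\pi\nu\,n^2,$$

which vanishes for $r>R$. Since $2(1-3n^2)\ge-4n^2$, we obtain

$$D\ge-\frac{CN}{R^3}-\sum_{r_e\le R}n_e^2\Big(\frac4{r_e^3}+\frac C{R^3}\Big)\quad\text{for every }R>0. \tag{S6}$$

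By Eq. (S3), the sum is at most $CRZ$. A small fixed $R$ thus gives $D\ge-Z/16-CN$.

Now take $\lambda=g/2$ and $\mu=C'/g^2$ in Eq. (S4). For large $C'$, the square-root term is at most $g^2S+gZ/4$. Hence $T+2g^2S\ge gZ/4-CN/g$, and

$$H\ge\tfrac12T+3g^2S+\tfrac1{16}gZ-C(g+g^{-1})N. \tag{S7}$$

This proves stability. Placing clusters far apart shows that $E_N$ is subadditive, so $\lim_NE_N/N$ exists for each statistics. For $g\ge1$ we will use Eq. (S7) in the form

$$K:=T+g^2S+gZ+gN\le C(H+CgN). \tag{S8}$$

## II. The effective 1D problem

### A. A global lower bound

Convexity proofs of crystallization are classical for pair potentials [13]. The energy (2) is not a pair sum, but Eq. (S1) bounds it below by one.

Let $b_m=y_{m+1}-y_m$, and write $e\ni m$ if pair $e$ spans bond $m$. Choose reference bond lengths $s_m>0$, with pair distances $s_e=\sum_{m\in e}s_m$, and a matrix $O$ with $\|O\|\le1$. Put

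$$\alpha_e=\frac{O_{ei}-O_{ej}}{\sqrt2}\le1,\qquad\kappa_e=\alpha_e-\tfrac34s_e .$$

Suppose that

1. $\kappa_e\le0$ for all pairs other than nearest neighbors;
2. $\sum_{e\ni m}\kappa_es_e^{-5}\ge0$ for every bond $m$.

Then, for all $y$,

$$F_N(y)\ge-\sum_es_e^{-3}+\sum_es_e^{-3}\Big(\frac{s_e}{y_e}-1\Big)^2. \tag{S9}$$

To prove this, set $t_e=s_e/y_e$. Equation (S1) gives

$$F_N\ge4\sum_e(\alpha_ey_e^{-4}-y_e^{-3})=\sum_e\Big[4\kappa_ey_e^{-4}-s_e^{-3}+s_e^{-3}(3t_e^4-4t_e^3+1)\Big]. \tag{S10}$$

The polynomial equals $(t-1)^2(3t^2+2t+1)\ge(t-1)^2$. Jensen's inequality gives

$$y_e^{-4}\le s_e^{-5}\sum_{m\in e}s_m^5b_m^{-4},$$

with equality for nearest neighbors. Conditions 1 and 2 then imply

$$\sum_e\kappa_ey_e^{-4}\ge\sum_ms_m^5b_m^{-4}\sum_{e\ni m}\kappa_es_e^{-5}\ge0,$$

which proves Eq. (S9).

### B. Finite chains

We first prove by induction that a minimizer exists and that

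$$f_N<f_k+f_{N-k}\qquad(0<k<N). \tag{S11}$$

Place two optimal chains a large distance $\ell$ apart. The attraction gained is at least $c\ell^{-3}$, with $c$ depending on $N$. The increase in $Z$ is $O(\ell^{-4})$, by the triangle inequality for the trace norm. This gives Eq. (S11). If a bond tends to zero, $F_N\to\infty$ by Eq. (S2). If a bond tends to infinity, $\liminf F_N\ge f_k+f_{N-k}$ for some $k$. The infimum is therefore attained.

The triangle inequality also gives $F_N\le\sum_eF_2(y_e)$. At spacing $r_m$ every term is negative, so $f_N<(N-1)f_2$ for $N\ge3$.

Now let $s$ be any stationary point. Choose $O=ML^{-1/2}$ evaluated at $s$, with the inverse taken orthogonally to constant vectors. If $z_e$ has entries $+1$ at $i$ and $-1$ at $j$, then

$$\alpha_e=\frac{z_e^TL^{-1/2}z_e}{\sqrt2\,s_e^4}\ge0 .$$

Equation (S10) is an equality at $y=s$, so its two sides have the same gradient there. Stationarity is thus condition 2 with equality. It follows that $\sum_e\kappa_es_e^{-4}=0$ and $F_N(s)=-\sum_es_e^{-3}$.

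To verify condition 1, take a shortest bond $m$, of length $s_{\min}$. Summing over the pairs that touch its endpoints gives

$$z_m^TLz_m\le[2+4\zeta(8)]\,s_{\min}^{-8}.$$

Jensen's inequality for $x^{-1/2}$ then gives $\alpha_m\ge\sqrt{2/[1+2\zeta(8)]}>0.815$. At most $k$ pairs with $j-i=k$ span this bond, so stationarity implies

$$\alpha_ms_{\min}^{-5}\le\tfrac34\sum_{e\ni m}s_e^{-4}\le\tfrac34\zeta(3)\,s_{\min}^{-4}.$$

Hence $s_{\min}>0.9$. Every other pair than nearest neighbors has $s_e>1.8$, so $\kappa_e<1-1.35<0$.

Equation (S9) now shows that $s$ is the unique global minimum and that it is nondegenerate. Condition 2 also forces $\kappa_m\ge0$ for nearest neighbors. Thus all optimal bonds satisfy

$$0.9<s_m\le4/3. \tag{S12}$$

For $N=3$, uniqueness implies two equal bonds $b$. The nonzero eigenvalues of $L$ are $3b^{-8}$ and $(129/128)b^{-8}$, so

$$F_3=4\Big(\sqrt{3/2}+\frac{\sqrt{129}}{16}\Big)b^{-4}-\frac{17}{2}b^{-3}.$$

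Minimizing over $b$ gives the ratio in Eq. (8) and $b\approx0.910\,r_m$.

### C. Infinite chain

Let $\Lambda(q)=\sum_{k\ge1}(1-\cos kq)k^{-8}$. On the infinite lattice with spacing $\beta$, the operator $L$ has Fourier symbol $2\beta^{-8}\Lambda(q)$. Let $O$ be the partial isometry in the polar decomposition of the corresponding $M$. For $j-i=k$,

$$\alpha_k=k^{-4}\int_0^{2\pi}\frac{dq}{2\pi}\frac{1-\cos kq}{\sqrt{\Lambda(q)}},\qquad\sum_k\alpha_kk^{-4}=I.$$

Condition 1 holds because $\beta>0.9$. The sum in condition 2 is

$$\sum_kk\,\kappa_k(k\beta)^{-5}=\beta^{-5}\big[I-\tfrac34\beta\zeta(3)\big]=0.$$

Restrict $O$ to $N$ consecutive sites and the pairs among them. Its norm remains at most one, and only nonpositive terms are removed from condition 2. Equation (S9) therefore yields

$$F_N(y)\ge(N-1)e_\infty+\beta^{-3}\sum_m(\beta/b_m-1)^2. \tag{S13}$$

For the upper bound, tile the infinite lattice by blocks of $N$ sites. The direct sum of their matrices $L$ is at most the infinite-lattice $L$. Take square roots and compare diagonal entries to get $Z\le4NI\beta^{-4}$ for one block. Also,

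$$\sum_ey_e^{-3}\ge[N\zeta(3)-\zeta(2)]\beta^{-3}.$$

Hence $f_N\le Ne_\infty+4\zeta(2)\beta^{-3}$, which completes Eq. (6).

To evaluate $I$, write $\Lambda=(1-\cos q)(1+x)$, where $0\le x\le\zeta(6)-1$. The bounds $1+x/2-x^2/8\le\sqrt{1+x}\le1+x/2$ give, within $4\times10^{-5}$,

$$I\approx\frac{2\sqrt2}{\pi}\Big[1+\frac12\sum_{k\ge2}k^{-8}\sum_{j=1}^k\frac1{2j-1}\Big]\approx0.90278 .$$

## III. Reduction from 3D to 1D, uniformly in $N$

### A. Lower bound

For large $g$, set

$$\eta=g^{-1/10},\qquad R=\eta^{-2/3},\qquad r_0=\eta^{3/2},\qquad\delta=\eta^2.$$

Call molecule $i$ *crowded* if $d_i<r_0$. Divide space into tubes parallel to $y$, with square cross section of side $\delta$. We average over transverse translations of this grid, in the spirit of the sliding method [14].

Each crowded molecule forms its own group. The other molecules are grouped by tube. Let $\mathcal F$ be the grid average of $\sum_{\text{groups}}F$, where each group's $F$ is evaluated on its ordered $y$ coordinates. By Eq. (S11), $\mathcal F\ge f_N$.

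Within a group, $\rho_e\le\sqrt2\delta$ and $r_e\ge r_0$. Thus $1-n_e^2\le2\eta$ and $w_e\ge(1-C\eta)|y_e|^{-4}$. By monotonicity, the 1D zero-point energies of the groups sum to at most $(1+C\eta)Z$.

We split the sum in Eq. (S6) into three parts.

*Pairs containing a crowded molecule.* Each is assigned to a crowded molecule. Equation (S3) with $p=16/5$ bounds their contribution by

$$CR^{1/5}\sum_{d_i<r_0}d_i^{-16/5}\le CR^{1/5}r_0^{4/5}Z\le C\eta Z.$$

*Pairs separated by a tube wall.* Separation has probability at most $\sqrt2\rho_e/\delta$. Since $n^2\rho\le r\sqrt u$, their average contribution is at most

$$\frac C\delta\sum_{r_e\le R}\frac{\sqrt{u_e}}{r_e^3}\,r_e\le\frac{CR^3}\delta\sqrt{SZ}=C\eta^{-4}\sqrt{SZ}.$$

Here we used Cauchy–Schwarz and Eq. (S3).

*Pairs within a group.* Each contributes at most $4|y_e|^{-3}+C\eta|y_e|^{-3/2}$. Summing over the groups, Jensen's inequality and Eq. (S3) give

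$$\sum|y_e|^{-3/2}\le\zeta(3/2)\sum b_m^{-3/2}\le C(N+Z).$$

Together these estimates prove the pointwise bound

$$Z+D\ge\mathcal F-C\eta(N+Z)-C\eta^{-4}\sqrt{SZ}.$$

Now use Eq. (S4) with $\lambda=g$ and $\mu=\eta$. Since $g\sqrt{SZ}\le\frac12\eta^5(g^2S+gZ)$, we obtain

$$H\ge g\mathcal F-C\eta K. \tag{S14}$$

Equation (S8) gives $\langle K\rangle\le CgN$ whenever $\langle H\rangle\le0$. For such states,

$$\langle H\rangle\ge g\langle\mathcal F\rangle-C\eta gN. \tag{S15}$$

This proves the lower bound in Eq. (3).

### B. Upper bound

Let $y^*$ minimize $F_N$, with pair distances $s_e$ and matrix $L^*$. Consider

$$\psi=\prod_i\chi\big(g^{1/4}(y_i-y_i^*)\big)\,\exp\Big[-\sqrt2g\sum_{i,j}(\sqrt{L^*})_{ij}\,\boldsymbol\rho_i\cdot\boldsymbol\rho_j\Big].$$

Here $\chi$ is smooth, even and supported in $[-1/4,1/4]$. The transverse center of mass is given an arbitrarily broad Gaussian. By Eq. (S12), the permuted copies of $\psi$ have disjoint supports, so antisymmetrization does not change the energy.

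The longitudinal kinetic energy is $CN\sqrt g$. The transverse kinetic energy is $gZ(y^*)/2$, and

$$\langle\rho_e^2\rangle=\frac{\alpha_es_e^4}{2g}.$$

Equation (S12) and the triangle inequality give $\langle\rho_e^2\rangle\le2(j-i)^2/g$. We also use the pointwise bounds

$$\frac u{r^6}\le\frac{\rho^2}{y^8},\qquad\frac{2(1-3n^2)}{r^3}\le-\frac4{|y|^3}+\frac{12\rho^2}{|y|^5}.$$

The longitudinal displacements have mean zero. Hence $\langle y_e^{-8}\rangle\le(1+Cg^{-1/2})s_e^{-8}$ and $\langle y_e^{-3}\rangle\ge s_e^{-3}$. It follows that

$$4g^2\langle S\rangle\le(1+Cg^{-1/2})\frac{gZ(y^*)}2,\qquad g\langle D\rangle\le-4g\sum_es_e^{-3}+CN.$$

Since $Z(y^*)\le CN$, the sum of all terms is at most $gf_N+CN\sqrt g$. This completes Eq. (3), and Eqs. (8) and (9) follow from Sec. II.

### C. Crystalline order

Equation (7) is trivial if $\epsilon<2\sqrt2\delta$. Otherwise, a defect is either the last member of its group or the lower end of a bond with $|b_m-\beta|\ge\epsilon/2$. Applying Eq. (S13) to each group gives

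$$\mathcal F\ge Ne_\infty+c\,\epsilon^2\times(\text{number of defects}).$$

For $N\ge2$, Eq. (S11) gives $f_N\le Nf_2/3$. The states in Result 2 therefore have negative energy for large $g$. Equations (S15) and (6) then prove Eq. (7). The case $N=1$ is trivial.

## IV. Bound states at fixed $N$

We now remove the center of mass and allow constants to depend on $N$.

### A. Localization

Let $\mathcal U$ consist of the configurations in which, for some labeling, all $|y_e-s_e|$ and $\rho_e$ are less than a small fixed $\epsilon$. Outside $\mathcal U$, each grid either produces several groups or a single group away from the minimizer. Equations (S11) and (S9) therefore give $\mathcal F\ge f_N+c$ there, for large $g$. By Eq. (S15), ground states lie in $\mathcal U$ with probability tending to one.

Combine Eq. (S14) with a small fixed multiple of Eq. (S8), and subtract $E^B_N\le gf_N+C\sqrt g$. For large $g$ this gives

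$$H-E_N^B\ge cK-Cg\mathbf 1_{\mathcal U}.$$

On $\mathcal U$ we have $S\ge c\sum_e\rho_e^2$. The term $g^2S$ in $K$ thus absorbs the negative term unless all $\rho_e\le Cg^{-1/2}$. Let $\mathcal W\subset\mathcal U$ be that smaller region, with $C$ large. Then

$$H-E_N^B\ge cK-Cg\mathbf 1_{\mathcal W}. \tag{S16}$$

The set $\mathcal W$ has $N!$ bounded convex components, one for each ordering.

Multiplication by $\mathbf 1_{\mathcal W}$ is relatively compact, so the spectrum below $E_N^B+cg$ is discrete. By Eq. (3), both ground states exist. The collision-free configuration space is connected, so $\Psi_B$ is positive and nondegenerate.

### B. Upper bound on the splitting

We use Agmon's weighted estimate [15]. Let $\vartheta(n)$ be Lipschitz, with values in $[0,1]$, equal to 1 for $|n|\le1/4$ and to 0 for $|n|\ge1/2$. Choose $R_1$ larger than all pair distances in $\mathcal U$, and set

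$$\varphi=\gamma\max_e\min\big\{g^{2/3},\ \sqrt g\,(r_e-R_1)_++g^{2/3}\vartheta(n_e)\big\}.$$

This weight vanishes on $\mathcal W$. It equals $\gamma g^{2/3}$ whenever some $|n_e|\le1/4$.

The angular term contributes to $\nabla\varphi$ only where $u_e\ge c$ and $r_e\le2g^{1/6}$. There $g^{4/3}r_e^{-2}\le Cg^2u_er_e^{-6}$. Hence

$$|\nabla\varphi|^2\le C\gamma^2(g+g^2S).$$

For a real multiplier $h$, the eigenvalue equation gives

$$\langle h\Psi_B|H-E_N^B|h\Psi_B\rangle=\tfrac12\int|\nabla h|^2\Psi_B^2. \tag{S17}$$

Take $h=e^\varphi$ and use Eq. (S16). For small fixed $\gamma$, the right side is absorbed by $cK$, leaving

$$\int e^{2\varphi}(1+Z)\Psi_B^2\le C.$$

Define $\tilde J$ by replacing each sign in $J$ by a bounded odd Lipschitz function of $n_e$ that equals $\mathrm{sgn}\,n_e$ for $|n_e|\ge1/4$. Then $\tilde J$ is antisymmetric, and $|\nabla\tilde J|^2\le C(1+Z)$ by Eq. (S3). Both $\nabla\tilde J$ and $\tilde J-J$ vanish unless $\varphi=\gamma g^{2/3}$. Therefore

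$$\|(\tilde J-J)\Psi_B\|^2+\int|\nabla\tilde J|^2\Psi_B^2\le Ce^{-2\gamma g^{2/3}}. \tag{S18}$$

Equation (S17) with $h=\tilde J$ proves the upper bound on $E_N^F-E_N^B$.

### C. Lower bound on the splitting and comparison of the states

We use Harnack's inequality [16] in the following form. If $\psi>0$ solves $\nabla^2\psi=P\psi$ on a ball of radius $2g^{-1/2}$, with $|P|\le Cg$, then $\sup\psi\le C'\inf\psi$ on the concentric ball of half that radius.

This applies near each point of $\mathcal W$. Any two points of one component are joined by $O(\sqrt g)$ overlapping balls. Each component carries probability at least $c$, by Eq. (S16) and symmetry, and its volume lies between a power of $g^{-1}$ and a constant. Thus

$$e^{-C\sqrt g}\le\Psi_B\le e^{C\sqrt g}\quad\text{on }\mathcal W. \tag{S19}$$

Let $\Psi=h\Psi_B$ be a normalized antisymmetric state with $\tau=\langle H\rangle-E_N^B\le cg/2$. Equation (S16) places probability at least $c$ in each component. Fix the component $\mathcal W_1$ with the natural ordering, and let $\bar h$ be the mean of $h$ on it. Poincaré's inequality, with Eqs. (S17) and (S19), gives

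$$e^{-C\sqrt g}\le\int_{\mathcal W_1}|h|^2\le C|\bar h|^2+e^{C\sqrt g}\,\tau. \tag{S20}$$

Now follow this exchange path:

1. Dilate the optimal chain by the factor $g^{1/6}$.
2. Rotate the first two molecules by $\pi$ about their midpoint.
3. Contract the chain again.

The path has length $O(g^{1/6})$. Within distance $2g^{-1/2}$ of it, the potential is $O(g)$. In steps 1 and 3 this holds because $\rho_e=O(g^{-1/2})$. In step 2 it holds because all distances exceed $cg^{1/6}$.

Cover the path by $O(g^{2/3})$ balls of radius $g^{-1/2}$, with consecutive centers at most half a radius apart. Harnack's inequality gives $\Psi_B\ge e^{-Cg^{2/3}}$ on all of them. The mean of $h$ on the final component is $-\bar h$. Applying Poincaré's inequality to the two components and to successive balls costs only powers of $g$. Hence

$$|\bar h|^2\le e^{Cg^{2/3}}\tau .$$

Equation (S20) now gives $\tau\ge e^{-Cg^{2/3}}$, which is the lower bound in Eq. (10).

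Every two-dimensional space of antisymmetric states contains a state with $\bar h=0$. By Eq. (S20) and the min–max principle, the second fermionic level is at least $E_N^B+e^{-C\sqrt g}$. This exceeds $E_N^F$, so $\Psi_F$ is nondegenerate.

The trial state $\tilde J\Psi_B$ has excess energy at most $e^{-cg^{2/3}}$. Its component orthogonal to $\Psi_F$ therefore has squared norm at most $e^{-cg^{2/3}+C\sqrt g}$. Together with Eq. (S18), this completes Result 3.

### D. Longitudinal zero-point energy

Let $E^{\rm 1D}$ be the lowest eigenvalue of $-\frac12\sum_i\partial_{y_i}^2+gF_N$, with Dirichlet conditions on the longitudinal projection of one component of $\mathcal U$. The harmonic approximation theorem for a smooth potential with a unique nondegenerate minimum [17] gives

$$E^{\rm 1D}=gf_N+\tfrac12\sqrt g\,\mathrm{Tr}\sqrt{F_N''}+O(1).$$

For an upper bound, multiply the 1D eigenfunction by the normalized transverse Gaussian built from $L(y)$. The squared norm of that Gaussian's $y$ derivative is $O(1)$. The pointwise bounds of Sec. III B then give $E_N^F\le E^{\rm 1D}+C$.

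For a lower bound, use Eq. (S17) with a product $h$ of two cutoffs. The first restricts the $y$ coordinates to those of $\mathcal U$. The second falls from 1 to 0 as $\max_e\rho_e$ increases from $g^{-1/3}/2$ to $g^{-1/3}$.

Since $\langle S\rangle\le C/g$, the second transition region has probability $O(g^{-1/3})$. The localization cost is therefore $O(g^{1/3})$, and $\|h\Psi_B\|\to1$. On the support of $h$,

$$S\ge(1-Cg^{-2/3})\sum_e\rho_e^2y_e^{-8},\qquad D\ge-4\sum_e|y_e|^{-3}.$$

Bounding the transverse oscillators by their ground energy at each $y$ gives $E_N^B\ge E^{\rm 1D}-Cg^{1/3}$. This proves Eq. (4). For example,

$$E_2^{B,F}=-\frac{27}{64}\,g+\frac{27\sqrt2}{32}\sqrt g+O(g^{1/3}).$$
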